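# Satisfiability in Strategy Logic: disjunctive goals give second-order arithmetic, conjunctive goals are decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pshenitsyn proved that satisfiability for next-time Boolean-goal Strategy Logic is computably isomorphic to true second-order arithmetic. We prove the same for two much smaller fragments. In both, goals are combined only by disjunction, negation is applied only to propositions, and the temporal depth is two. The first fragment has two agents and one proposition. The second has at most two goals under each quantifier prefix. These numerical bounds are optimal, and the numbers of agents and goals cannot both be bounded. In contrast, if goals are combined only by conjunction and negation is applied only to propositions, satisfiability is 2EXPTIME-complete, even with all temporal operators and arbitrary nesting.

## 1. Introduction

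We study the Strategy Logic SL of Mogavero, Murano and Vardi [9], writing ∃x and ∀x for its strategy quantifiers. A *binding* ♭ assigns a variable to every agent, and a *goal* is a formula ♭φ. A *block* is a sentence consisting of a quantifier prefix ℘ followed by a Boolean combination of goals. The Boolean-goal fragment SL[BG] is built from propositions and blocks by Boolean and temporal operators. Blocks may be nested inside goals. The fragment SL[1G] allows one goal per block.

Between these two lie the conjunctive-goal and disjunctive-goal fragments of Mogavero, Murano and Sauro [8]. We use their positive forms, given by

$$\varphi::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathbf X\varphi\mid\varphi\,\mathbf U\,\varphi\mid\varphi\,\mathbf R\,\varphi\mid\wp(\flat_1\varphi_1\circ\dots\circ\flat_k\varphi_k).$$

Taking $\circ=\wedge$ gives $\mathsf{CG}^+$, and taking $\circ=\vee$ gives $\mathsf{DG}^+$. Both contain SL[1G] in negation normal form. A formula is *next-time* if it has no $\mathbf U$ or $\mathbf R$. Its *depth* is then the nesting depth of $\mathbf X$, counted through nested blocks.

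### Previous results

The strongest known lower bound is due to Pshenitsyn [12]. He shows that satisfiability for SL, and already for next-time SL[BG], is computably isomorphic to true second-order arithmetic $\mathrm{Th}_2(\mathbb N)$. His reduction uses five agents, five propositions, and arbitrary Boolean combinations of unboundedly many goals. Undecidability was known earlier [7, 9], although the proof of $\Sigma^1_1$-hardness in [7] has a gap [4].

On the decidable side, satisfiability for SL[1G] is 2EXPTIME-complete [7]. Acar, Benerecetti and Mogavero [1] proved PSPACE-completeness for the *flat* conjunctive-goal fragment, in which no quantifier occurs under a temporal operator. Decidability can also be obtained by restricting the class of structures [5]. Pshenitsyn asks where the border between decidable and highly undecidable fragments lies.

### New results

Unless they are explicitly fixed, the finite sets of agents and propositions are part of the input.

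**Theorem 1.** *Satisfiability is computably isomorphic to $\mathrm{Th}_2(\mathbb N)$ for each of the following classes of next-time $\mathsf{DG}^+$ sentences of depth at most two:*

*(a) those with two agents and one proposition;*

*(b) those with at most two goals per block.*

**Theorem 2.** *Satisfiability for $\mathsf{CG}^+$ is 2EXPTIME-complete.*

Each part of Theorem 1 strengthens the main theorem of [12]. Theorem 2 extends the one-goal theorem of [7] and removes the flatness restriction from the decidability result of [1]. To my knowledge, even decidability of this fragment was not known. The next statement shows that the bounds in Theorem 1 are optimal.

**Proposition 3.** *Satisfiability for SL[BG] is*

*(a) decidable with one agent, or with one goal per block;*

*(b) in $\Pi^0_1$ for next-time sentences of depth at most one;*

*(c) in $\Sigma^1_{mg+1}$ with at most $m$ agents and at most $g$ goals per block.*

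**Corollary 4.**

*(a) Let $m,g\in\{1,2,\dots,\infty\}$. Satisfiability for SL[BG], or for $\mathsf{DG}^+$, with at most $m$ agents and $g$ goals per block is computably isomorphic to $\mathrm{Th}_2(\mathbb N)$ if and only if $\min(m,g)\ge2$ and $\max(m,g)=\infty$.*

*(b) Validity for $\mathsf{CG}^+$ is computably isomorphic to $\mathrm{Th}_2(\mathbb N)$. So is satisfiability for the conjunctive-goal fragment when blocks may be negated. Both statements hold under either set of restrictions in Theorem 1.*

Two ideas in our lower bounds come from [12]: a set is coded by the second move of a strategy, and a strategy shared by two plays can force their first transitions to coincide. The model construction for Theorem 2 follows the Herbrand and unification approach to binding fragments [1, 2, 3, 10]. Lemma 10 generalizes the fact that one-goal sentences have behavioural witnesses [6].

## 2. Preliminaries

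We use the semantics of [7, 12]. A *concurrent game structure* (CGS) has nonempty countable sets Ac of actions and St of states, an initial state $s_0$, a labelling $\mathsf{ap}:\mathrm{St}\to2^{\mathrm{AP}}$, and a transition function $\mathsf{tr}:\mathrm{St}\times\mathrm{Ac}^{\mathrm{Ag}}\to\mathrm{St}$. Elements of $\mathrm{Ac}^{\mathrm{Ag}}$ are *decisions*.

A *history from $s$* is a finite sequence of states that starts at $s$ and follows transitions. At $s$, quantifiers range over *strategies*, which are maps from histories from $s$ to actions. Strategies see states, but not past actions.

Once its variables have values, a binding ♭ determines a play from $s$. The goal ♭φ holds if this play satisfies φ as an LTL formula, with the blocks inside φ evaluated as properties of states. A sentence is satisfiable if it holds at the initial state of some CGS. We insert and delete vacuous quantifiers freely.

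By the coding in [12, Proposition 3.1], SL satisfiability reduces to $\mathrm{Th}_2(\mathbb N)$. Many-one reductions between the problems considered here can be made injective by padding with tautological conjuncts. By Myhill's isomorphism theorem [13], it therefore suffices to prove many-one hardness in Theorem 1.

We use the following standard fact. Here MSO is monadic second-order logic with equality and one binary relation $E$, with set variables ranging over all subsets.

**Lemma 5.** *From a sentence of second-order arithmetic one can compute an MSO sentence that has a countably infinite model if the given sentence is true, and has no model otherwise.*

*Proof.* Take extensionality, existence of an empty set, and existence of $x\cup\{y\}$ for all $x,y$. Add the MSO axiom that every subset of the domain containing the empty set and closed under this operation is the whole domain.

The hereditarily finite sets $(V_\omega,\in)$ satisfy these axioms. They embed into any model by recursion on rank, and the last axiom makes the embedding onto. The set ω, addition and multiplication are first-order definable in $(V_\omega,\in)$. Conjoin the axioms with the resulting translation of the given sentence. ∎

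## 3. Two agents and one proposition

Let the agents be $a,b$ and the proposition be $p$. Write $[x,y]$ for the binding $(a,x)(b,y)$.

### 3.1 Colouring states

Each state $s$ determines a directed graph $\Gamma_s$ on Ac, in which $(\alpha,\beta)$ is an edge iff $p$ holds at $\mathsf{tr}(s,\alpha,\beta)$. Edges and non-edges are expressed by the goals

$$P(x,y):=[x,y]\mathbf Xp,\qquad N(x,y):=[x,y]\mathbf X\neg p.$$

For $n\ge2$, let $\mathrm{Cyc}_n$ be the conjunction of

$$\begin{aligned}
&\forall x\exists y\,P(x,y),\\
&\forall x_1\dots x_n\,\big(N(x_1,x_2)\vee\dots\vee N(x_{n-1},x_n)\vee P(x_n,x_1)\big),\\
&\forall x_1\dots x_k\,\big(N(x_1,x_2)\vee\dots\vee N(x_{k-1},x_k)\vee N(x_k,x_1)\big)\qquad(1\le k<n).
\end{aligned}$$

This sentence implies that the shortest closed walk in $\Gamma_s$ has length exactly $n$. It holds if the edges are given by $\nu(\beta)=\nu(\alpha)+1$ for a surjection $\nu:\mathrm{Ac}\to\mathbb Z/n\mathbb Z$.

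Next put

$$\mu:=\forall y\forall u\forall v\,\big(P(u,y)\vee P(y,v)\big)\ \wedge\ \forall y\exists u\,\big(N(u,y)\vee N(y,u)\big).$$

Call β *high* at $s$ if $(\alpha,\beta)$ is an edge for all α, and *low* if $(\beta,\alpha)$ is an edge for all α. Then μ says that every action is high or low, but not both.

At a state satisfying μ there is a non-edge $(\alpha,\beta)$. Here α must be high and β low, so both kinds of action exist. Also, every action has a loop, so μ is inconsistent with each $\mathrm{Cyc}_n$. The sentence μ holds if the edges are given by $\nu(\alpha)\le\nu(\beta)$ for a surjection $\nu:\mathrm{Ac}\to\{0,1\}$.

A *colour* is a tuple $(i,j,e,r)\in\{0,1,2\}^2\times\{0,1\}^2$ with $r=0$ unless $i=1$. Assign a sentence $\kappa_c$ to each colour $c$ by putting

$$\kappa_{(2,2,1,0)}:=\mu\wedge p,\qquad\kappa_{(2,2,0,0)}:=\mu\wedge\neg p,$$

and giving the remaining colours distinct sentences $\mathrm{Cyc}_n$. These are pairwise inconsistent $\mathsf{DG}^+$ sentences of depth one.

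For a condition $K$ on $(i,j,e,r)$, define the *colour goal*

$$\langle K\rangle(x,y):=[x,y]\,\mathbf X\bigvee_{c\text{ satisfies }K}\kappa_c .$$

Our first axiom is

**(A0)** $\forall x\forall y\,\langle\text{true}\rangle(x,y)$.

Under (A0), every pair of actions $(\alpha,\beta)$ has a unique colour $c$, namely the one for which $\mathsf{tr}(s_0,\alpha,\beta)$ satisfies $\kappa_c$. The negation of $\langle K\rangle(x,y)$ is then equivalent to the goal $\langle\text{not }K\rangle(x,y)$. We use implications whose premises are conjunctions of colour goals as abbreviations for the corresponding disjunctions of goals.

### 3.2 Elements and sets

Write $x\approx y$ for $\langle e=1\rangle(x,y)$ and $T_k(x)$ for $\langle i=k\rangle(x,x)$. The *tag* of an action is the unique $k$ for which it satisfies $T_k$. Take the universal closures of the following formulas, for all $k,l\in\{0,1,2\}$.

**(A1)** $T_k(x)\wedge T_l(y)\to\langle i=k,\ j=l\rangle(x,y)$.

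**(A2)** $x\approx x$; $\quad x\approx y\to y\approx x$; $\quad x\approx y\wedge y\approx z\to x\approx z$.

**(A3)** $\exists y\,\langle e=1,\ j=k\rangle(x,y)$.

**(A4)** $x\approx x'\wedge y\approx y'\wedge T_1(x')\wedge\langle r=1\rangle(x,y)\to\langle r=1\rangle(x',y')$.

**(A5)** $T_2(u)\wedge T_2(v)\wedge T_2(y)\wedge u\approx v\to[u,y]\mathbf{XX}p\vee[y,v]\mathbf{XX}p$.

Fix a model of (A0)–(A5). The first two components of the colour of a pair are the tags of its two actions. The relation ≈ is an equivalence on Ac, and every class contains actions of all three tags.

Let $D=\mathrm{Ac}/{\approx}$. Put $dEd'$ if some pair in $d\times d'$ has a colour with $r=1$. By (A4), if $\alpha\in d$ has tag 1 and $\beta\in d'$, then the colour of $(\alpha,\beta)$ has $r=1$ exactly when $dEd'$.

The state $\mathsf{tr}(s_0,\alpha,\beta)$ satisfies μ exactly when both α and β have tag 2.

**Lemma 6.** *For $\alpha\in d$ and $\beta\in d'$ of tag 2, the state $s_{d,d'}:=\mathsf{tr}(s_0,\alpha,\beta)$ depends only on $d$ and $d'$.*

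*Proof.* Let $\alpha'\approx\alpha$ have tag 2. Put $s=\mathsf{tr}(s_0,\alpha,\beta)$ and $s'=\mathsf{tr}(s_0,\beta,\alpha')$. Both satisfy μ, so there are non-edges $(\gamma_1,\gamma_2)$ in $\Gamma_s$ and $(\gamma'_1,\gamma'_2)$ in $\Gamma_{s'}$.

If $s\neq s'$, there are strategies $u,v,y$ with first actions $\alpha,\alpha',\beta$ such that

$$u(s_0s)=\gamma_1,\quad y(s_0s)=\gamma_2,\quad y(s_0s')=\gamma_1',\quad v(s_0s')=\gamma_2'.$$

They falsify (A5). Hence $s=s'$. Applying this identity twice gives

$$\mathsf{tr}(s_0,\alpha,\beta)=\mathsf{tr}(s_0,\beta,\alpha')=\mathsf{tr}(s_0,\alpha',\beta')$$

for every $\beta'\approx\beta$ of tag 2. ∎

For a strategy $f$, let $|f|\in D$ be the class of $f(s_0)$, and let the tag of $f$ be that of $f(s_0)$. If this tag is 2, put

$$\hat f=\{d\in D: f(s_0\,s_{d,|f|})\text{ is high at }s_{d,|f|}\}.$$

Otherwise put $\hat f=\varnothing$.

Let $\mathcal L$ be the first-order language with atoms $x\approx y$, $xEy$ and $x\in y$. We interpret it over strategies, reading these atoms as $|x|=|y|$, $|x|\,E\,|y|$ and $|x|\in\hat y$.

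### 3.3 Eliminating conjunction

A *clause* is a disjunction of goals preceded by universal quantifiers, possibly with free variables. Its goals must be next-time, of depth at most two, and built from $\mathsf{DG}^+$ formulas. Clauses are closed under disjunction and universal quantification, by renaming bound variables and moving quantifiers to the front.

**Lemma 7.** *Given a quantifier-free $\mathcal L$-formula φ and a variable $w$ not in φ, one can compute a clause $\varphi^w$ such that, in every model of (A0)–(A5),*

$$\varphi^w\text{ holds}\iff w\text{ has tag }1\text{ and }\varphi\text{ holds}.$$

*Proof.* Put φ in negation normal form. Define

$$L_{k,J}(x,y):=\langle i\ne k\text{ or }j\in J\rangle(x,y).$$

This says that if $x$ has tag $k$, then the tag of $y$ is in $J$. All auxiliary variables below are fresh.

*Literals in ≈ and $E$.* For $x\approx y$, $x\not\approx y$, $xEy$ and $\neg xEy$, let $K$ be $e=1$, $e=0$, $r=1$ and $r=0$, respectively. Use the clause

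$$\forall u\,\big(u\approx x\wedge L_{1,\{1\}}(w,u)\to\langle i=1,\ K\rangle(u,y)\big).$$

If $w$ does not have tag 1, any $u\approx x$ of tag 0 falsifies it. Otherwise the premise says that $u\approx x$ and $u$ has tag 1. Such $u$ exist, and for each of them the conclusion is equivalent to the literal.

*Membership literals.* Put

$$\begin{aligned}
(x\in y)^w&:=\forall u\,\big(u\approx x\wedge L_{1,\{2\}}(w,u)\to[u,y]\mathbf X(\mu\wedge\mathbf Xp)\big),\\
(x\notin y)^w&:=\forall u\,\big(u\approx x\wedge L_{1,\{2\}}(w,u)\to[y,u]\mathbf X(\mu\wedge\mathbf Xp)\vee\langle i\ne2,\ j=2\rangle(y,u)\big).
\end{aligned}$$

If $w$ does not have tag 1, any $u\approx x$ of tag 0 falsifies both. Suppose $w$ has tag 1. Then $u$ ranges over all strategies of tag 2 with $|u|=|x|$, and their second actions are arbitrary.

If $y$ does not have tag 2, the first clause is false and the second is true, as required. If $y$ has tag 2, both plays pass through $s_{|x|,|y|}$, by Lemma 6 and the identity $s=s'$ in its proof. The first clause then says that the action of $y$ at this state is high. The second says that it is low, that is, not high.

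*Connectives.* Put $(\varphi\vee\psi)^w:=\varphi^w\vee\psi^w$ and

$$(\varphi\wedge\psi)^w:=\forall z\forall u\forall v\,\big(L_{1,\{1,2\}}(w,z)\wedge L_{1,\{1\}}(z,u)\wedge L_{2,\{1\}}(z,v)\to\varphi^u\vee\psi^v\big).$$

If $w$ does not have tag 1, giving $z,u,v$ tag 0 falsifies the last clause. Suppose $w$ has tag 1. The premise forces $u$ or $v$ to have tag 1, so $\varphi\wedge\psi$ implies the clause. Conversely, the tags $(1,1,0)$ and $(2,0,1)$ for $(z,u,v)$ satisfy the premise. They show that the clause implies φ and ψ, respectively. ∎

It follows that every prenex $\mathcal L$-sentence $\vartheta=\wp\,\varphi$ is equivalent, in models of (A0)–(A5), to the single $\mathsf{DG}^+$ block obtained by prenexing

$$\vartheta^*:=\wp\,\forall w\,(T_1(w)\to\varphi^w).$$

### 3.4 Proof of Theorem 1(a)

Our last axiom is

**(A6)** $\Big(\exists z\forall x\forall x'\exists y\,\big(x\approx x'\vee(y\approx z\wedge x\in y\wedge x'\notin y)\big)\Big)^*$.

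**Lemma 8.** *In a model of (A0)–(A6), every subset of $D$ is $\hat f$ for some strategy $f$.*

*Proof.* Let $z$ witness (A6), and put $d_0=|z|$. For $d\ne d'$, some strategy plays a high action after $s_0s_{d,d_0}$ and a low action after $s_0s_{d',d_0}$. Hence the states $s_{d,d_0}$, for $d\in D$, are pairwise distinct.

Given $U\subseteq D$, let $f$ start with an action of tag 2 in $d_0$. After $s_0s_{d,d_0}$, let it play a high action if $d\in U$ and a low action otherwise. Then $\hat f=U$. ∎

Let θ be a sentence produced by Lemma 5, in prenex form. Read it as an $\mathcal L$-sentence by treating both sorts of variables as strategy variables and replacing equality by ≈. Let $\Psi_\theta$ be the conjunction of (A0)–(A6) and $\theta^*$. This sentence belongs to the class in Theorem 1(a).

In any model of (A0)–(A6), the maps $f\mapsto|f|$ and $f\mapsto\hat f$ are onto $D$ and $\mathcal P(D)$. Hence $\theta^*$ holds iff $(D,E)\models\theta$. In particular, if $\Psi_\theta$ is satisfiable then θ has a model.

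Conversely, let $(D,E)$ be a countably infinite model of θ. Take $\mathrm{Ac}=D\times\{0,1,2\}$. Give the pair $((d,i),(d',j))$ the colour $(i,j,e,r)$, where $e=1$ iff $d=d'$, and $r=1$ iff $i=1$ and $dEd'$. Define the transitions from $s_0$ as follows.

- If $i=j=2$, the pair leads to a state indexed by the set $\{d,d'\}$, labelled $p$ iff $d=d'$.
- Every other pair leads to a state indexed by its colour.

Add two sinks, one labelled $p$ and one not. Using the graphs described in §3.1, direct the transitions from each successor of $s_0$ to the sinks so that a state of colour $c$ satisfies $\kappa_c$.

Axioms (A0)–(A4) hold by construction. Under the premise of (A5), both plays reach the same state, and it satisfies μ. The action of $y$ there is high or low, so (A5) holds. Axiom (A6) holds because, for fixed $d_0$, the sets $\{d,d_0\}$ are pairwise distinct. The interpreted structure is isomorphic to $(D,E)$, so $\theta^*$ holds too. ∎

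## 4. Two goals per block

We now prove Theorem 1(b). The matrix of an MSO sentence will be checked as follows. An existential variable announces the truth values of all atoms, and a universal variable challenges one literal. One goal checks positive literals and the other checks negative literals.

### 4.1 Preparation

Let θ come from Lemma 5. Eliminate equality using $\forall Y(Y(x)\to Y(y))$, and put the result in prenex form with distinct bound variables. Let its variables be among $\bar x=x_1,\dots,x_n$ and $\bar Y=Y_1,\dots,Y_k$, where $n\ge2$ and $k\ge1$. Let Θ consist of θ and the sentences

$$\forall Y_l\exists Y_{l'}\forall x_1\,(Y_l(x_1)\leftrightarrow Y_{l'}(x_1))\qquad(l\ne l'),\tag{1}$$

$$\forall x_1\exists Y_1\forall x_2\,(Y_1(x_2)\leftrightarrow x_1Ex_2),\qquad\forall x_1\exists Y_1\forall x_2\,(Y_1(x_2)\leftrightarrow x_2Ex_1).\tag{2}$$

Add vacuous quantifiers so that each sentence of Θ quantifies all of $\bar x,\bar Y$.

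A *weak structure* is a structure $(A,E)$ with equivalence relations $\sim_1,\dots,\sim_k$, in which $Y_l$ ranges over the unions of $\sim_l$-classes. Suppose a weak structure satisfies Θ. By (1) its equivalence relations coincide, and by (2) they respect $E$. The quotient is then an ordinary model of θ. Conversely, an ordinary model of θ satisfies all of Θ.

A *literal* λ is an atom $Y_l(x_i)$ or $x_iEx_j$, or the negation of one. It has a sign, a predicate ($Y_l$ or $E$), and an *argument pair*, which is $(x_i,x_i)$ or $(x_i,x_j)$ respectively. A *type* τ is a set containing exactly one literal from each complementary pair.

We use propositions $\mathsf{ty}_\tau$ for types, $\mathsf{ch}_\lambda$ for literals, and $p_0,\dots,p_k$. We also use propositions called *markers*: $m_l$ for the predicate $Y_l$, and $e^+,e^-$ for $E$. The agents, in order, are

$$a_1,\dots,a_n,\ b_1,\dots,b_k,\ c_1,c_2,\ o_1,o_2.$$

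We also write $b_0$ for $o_1$. Writing bindings as tuples of variables, put

$$\flat^+=[\bar x,\bar Y,z,t,u,v],\qquad\flat^-=[\bar x,\bar Y,t,z,u,v].$$

For a sign ε, let $\flat^\epsilon_\lambda$ be $\flat^\epsilon$ with $(u,v)$ replaced by the argument pair of λ. Define

$$\gamma^+=e^+\vee\bigvee_{l=1}^k(m_l\wedge\mathbf Xp_l),\qquad\gamma^-=e^-\vee\bigvee_{l=1}^k(m_l\wedge\mathbf X\neg p_l).$$

For $\vartheta=\wp\,\varphi$ in Θ, let

$$\vartheta^\#:=\wp\,\exists z\,\forall t\forall u\forall v\,\Big(\flat^+\mathbf X\big(\gamma^+\vee\bigvee_{\tau\models\varphi}\mathsf{ty}_\tau\big)\ \vee\ \flat^-\mathbf X\gamma^-\Big).$$

### 4.2 Axioms

For a set $J$ of agents, let $\mathrm{Or}_J(\psi,\psi')$ be the universal closure of $[\bar y]\psi\vee[\bar y']\psi'$. Here each of the two bindings uses pairwise distinct variables. They give the same variable to each agent in $J$, and share no other variables.

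As in [12], let Test be the conjunction, over $0\le l\le k$, of

$$\mathrm{Or}_{\{b_l\}}(\mathbf Xp_l,\mathbf X\neg p_l),\qquad\exists\bar y\,[\bar y]\mathbf Xp_l,\qquad\exists\bar y\,[\bar y]\mathbf X\neg p_l.$$

It says that the action of $b_l$ alone determines the next value of $p_l$, and that both values are possible. The axioms are as follows.

**(B1)** $\forall\bar y\,[\bar y]\mathbf X\,\mathrm{Test}$.

**(B2)** For $1\le l\le k$, the two sentences

$$\forall u\,\exists\bar x\,\exists\bar Y\,\exists z\exists t\exists v\ \flat^-\mathbf Xm_l,\qquad\mathrm{Or}_{\{o_1\}}\big(\mathbf X(\neg m_l\vee\mathbf Xp_0),\ \mathbf X(\neg m_l\vee\mathbf X\neg p_0)\big).$$

**(B3)** $\mathrm{Or}_{\{o_1,o_2\}}(\mathbf X\neg e^+,\mathbf X\neg e^-)$.

**(B4)** $\mathrm{Or}_{\{c_1\}}(\mathbf X\neg\mathsf{ty}_\tau,\mathbf X\neg\mathsf{ty}_{\tau'})$ for all $\tau\ne\tau'$.

**(B5)** $\exists t\,[t,\dots,t]\mathbf X\,\mathsf{ch}_\lambda$ for every literal λ.

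**(B6)** For every literal λ and sign ε, the universal closure of

$$[t,\dots,t]\mathbf X\neg\mathsf{ch}_\lambda\ \vee\ \flat^\epsilon_\lambda\mathbf X\bigwedge_{q\in Z(\lambda,\epsilon)}\neg q.$$

The set $Z(\lambda,\epsilon)$ consists of all $\mathsf{ty}_\tau$ with $\lambda\in\tau$ and all markers, with one exception: if ε is the sign of λ, the markers for the predicate of λ are omitted.

Let $\Psi'_\theta$ be the conjunction of (B1)–(B6) and all $\vartheta^\#$ with $\vartheta\in\Theta$. This sentence belongs to the class in Theorem 1(b). The following lemma therefore completes the proof of Theorem 1.

**Lemma 9.** *If $\Psi'_\theta$ is satisfiable, then θ has a model. If θ has a countable model, then $\Psi'_\theta$ is satisfiable.*

*Proof of the first statement.* Fix a model of $\Psi'_\theta$. For each action α and each $l\ge1$, consider the decisions at $s_0$ in which $o_1$ plays α. They reach exactly one state labelled $m_l$, which we call $s_l(\alpha)$. Existence is the first sentence of (B2). If there were two such states, then by (B1) one strategy for $o_1$ could make $p_0$ false after the first and true after the second. This would contradict the second sentence of (B2).

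Define a weak structure on Ac. Let $\sim_l$ be the kernel of $s_l$. Put $\alpha E\beta$ if some decision at $s_0$ in which $o_1,o_2$ play $\alpha,\beta$ reaches a state labelled $e^+$.

A strategy assigned to $x_i$ denotes its first action. A strategy $f$ assigned to $Y_l$ denotes the set of α such that the action $f(s_0s_l(\alpha))$, played by $b_l$ at $s_l(\alpha)$, makes $p_l$ true. By (B1), the sets so denoted are exactly the unions of $\sim_l$-classes.

Let $\vartheta=\wp\,\varphi\in\Theta$. Fix strategies for $\bar x,\bar Y$ under which the part of $\vartheta^\#$ after ℘ holds, and fix a witness $z$. We claim that φ holds of their denotations.

Let λ be any literal that is false of these denotations. Choose $t$ as in (B5), and give $u,v$ the strategies of the argument pair of λ. Suppose $\flat^\epsilon\mathbf X\gamma^\epsilon$ holds for some ε. By (B6), ε is the sign of λ, and the marker in the true disjunct of $\gamma^\epsilon$ belongs to the predicate of λ. The definitions above then imply that λ is true; for the marker $e^-$ this uses (B3). This is a contradiction.

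Hence $\flat^+\mathbf X\,\mathsf{ty}_\tau$ holds for some $\tau\models\varphi$, and (B6) gives $\lambda\notin\tau$. Since $c_1$ is bound to $z$, axiom (B4) shows that τ does not depend on λ. So τ contains no false literal. It is therefore the true type, which proves the claim.

The denotation maps are onto the ranges of the respective variables. Induction on ℘ now shows that the weak structure satisfies ϑ. Thus it satisfies Θ, and θ has a model.

*Proof of the second statement.* Let $(D,E)$ be a countable model of θ. An action is a triple consisting of an element of $D$, a *code*, and a bit. A code is a type or a literal.

The states available after the first move are:

- a state $s_{l,d}$ labelled only $m_l$, for each $1\le l\le k$ and $d\in D$;
- for each of $\mathsf{ty}_\tau,\mathsf{ch}_\lambda,e^+,e^-$, a state labelled only by that proposition and named after it;
- a blank state with empty label.

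From any of these states, a decision leads to a sink labelled by those $p_l$ for which $b_l$ plays bit 1.

Consider a decision at $s_0$ in which $o_1,o_2$ play the elements $d,d'$. It *matches* a literal with argument pair $(x_i,x_j)$ if $a_i,a_j$ also play the elements $d,d'$, respectively. The *query state* of a literal with predicate $Y_l$ is $s_{l,d}$. For predicate $E$, it is $e^+$ if $dEd'$ and $e^-$ otherwise. The transition from $s_0$ is given by this table.

| Codes of $c_1,c_2$ | Successor of $s_0$ |
|---|---|
| literals $\lambda,\lambda'$ | $\mathsf{ch}_\lambda$ |
| types $\tau,\tau'$ | $\mathsf{ty}_\tau$ |
| $\tau,\lambda$, where $\lambda\notin\tau$ or the decision does not match λ | $\mathsf{ty}_\tau$ |
| $\tau,\lambda$, where $\lambda\in\tau$ and the decision matches λ | the query state of λ if λ is positive, otherwise blank |
| $\lambda,\tau$ | the query state of λ if λ is negative, otherwise blank |

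Axiom (B1) holds by the choice of sinks. The last row gives the first sentence of (B2). The second sentence of (B2), and (B3), hold by the definition of query states. Axiom (B4) holds because $\mathsf{ty}_\tau$ is reached only when $c_1$ has code τ.

The binding $[t,\dots,t]$ reaches $\mathsf{ch}_\lambda$ exactly when the first action of $t$ has code λ, which gives (B5). For such $t$, the decision produced by $\flat^\epsilon_\lambda$ matches λ. It therefore reaches $\mathsf{ty}_\tau$ only if $\lambda\notin\tau$. It reaches a marker only at the query state of λ, and only if ε is the sign of λ. This is (B6).

Let a strategy for $x_i$ denote the element in its first action. Let a strategy for $Y_l$ denote the set of $d$ for which it plays bit 1 after $s_0s_{l,d}$. These maps are onto $D$ and $\mathcal P(D)$.

Suppose the matrix φ of $\vartheta\in\Theta$ holds of the denotations. Let $z$ start with an action whose code is their true type τ. For any $t,u,v$ there are two cases.

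- The binding $\flat^+$ reaches $\mathsf{ty}_\tau$. Then the first goal holds.
- The code of $t$ is a literal $\lambda\in\tau$ matched by the decision. Let ε be its sign. Then $\flat^\epsilon$ reaches the query state of λ, and $\flat^\epsilon\mathbf X\gamma^\epsilon$ holds because λ is true.

Since $(D,E)\models\vartheta$, induction on the prefix gives $\vartheta^\#$. ∎

## 5. Conjunctive goals

We prove Theorem 2. Hardness is inherited from SL[1G] [7]. For the upper bound we reduce satisfiability to a game on a finite graph, using these standard facts.

- An LTL formula has an equivalent nondeterministic Büchi automaton of exponential size [14].
- A Büchi automaton with $N$ states can be converted to a deterministic parity automaton with $2^{O(N\log N)}$ states and $O(N)$ priorities [11].
- Parity games with finitely many priorities are positionally determined on arbitrary graphs. Finite games with $v$ vertices and $k$ priorities can be solved in time $v^{O(k)}$ [15].

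### 5.1 Normal form

Let φ be a $\mathsf{CG}^+$ sentence. If a goal binds only universally quantified variables, it can be removed from its block and asserted separately under its own universal quantifiers. We may therefore assume that every block is of one of two kinds:

- *universal*: it has one goal and only universal quantifiers;
- *proper*: each of its goals binds some agent to an existential variable.

Introduce a new proposition $q_\sigma$ for every block σ. Let $\xi^\circ$ be the result of replacing the maximal blocks in a formula ξ by their propositions. For $\sigma=\wp\bigwedge_g\flat_g\varphi_g$, put

$$\psi_g=\varphi_g^\circ,\qquad\hat\sigma=\wp\bigwedge_g\flat_g\psi_g.$$

Each $\psi_g$ is an LTL formula. Since φ is a sentence, $\varphi^\circ$ is propositional.

Call a CGS over the enlarged set of propositions *faithful* if its initial label satisfies $\varphi^\circ$ and every state labelled $q_\sigma$ satisfies $\hat\sigma$. Then φ is satisfiable iff a faithful CGS exists. In one direction, label each state by the blocks true there. In the other, induction on nesting shows that $q_\sigma$ implies σ, because the new propositions occur only positively.

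### 5.2 Choosing witnesses one step at a time

*Tree formulas* are given by

$$\Phi::=\flat\psi\mid\Phi\wedge\Phi\mid\exists x\,\Phi\mid\forall x\,\Phi,$$

where ψ is an LTL formula. No variable may be quantified twice, or occur both free and bound. A bound variable $x$ is *above* $y$ if the quantifier for $y$ is in the scope of that for $x$.

Fix a CGS and a base state $s$. In this subsection all histories start at $s$. Let χ assign strategies to the free variables of Φ. We define $h,\chi\Vdash\Phi$ for a history $h$. For a goal ♭ψ, take the path that begins with $h$ and then follows the strategies given by χ and ♭. We require this path to satisfy ψ *from its first position*. Conjunctions and strategy quantifiers have their usual meaning.

For $h=s$ this is ordinary satisfaction. In general it depends only on the values of strategies at $h$ and its extensions.

A *rule* for Φ gives, for each existential variable $y$, a function that chooses an action for $y$ from actions for the variables above $y$. A *policy* assigns a rule to each history.

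Given χ and a rule, a step from $h$ to $hs'$ is *allowed* if one can assign an action to every variable of Φ so that:

1. each free variable $x$ gets $\chi(x)(h)$;
2. each existential variable gets the action prescribed by the rule;
3. the binding of *every* goal of Φ yields a decision leading from the last state of $h$ to $s'$.

A policy allows a step from $h$ if its rule at $h$ does. The next lemma thus concerns only paths followed by all goals together.

**Lemma 10.** *If $h,\chi\Vdash\Phi$, there is a policy such that:*

*(i) $h',\chi\Vdash\Phi$ for every history $h'$ reached from $h$ by allowed steps;*

*(ii) every infinite path that extends $h$ by allowed steps satisfies the LTL formulas of all goals of Φ.*

*Proof.* We use induction on Φ.

For a goal, the only allowed steps are those prescribed by χ, and both claims are immediate.

For a conjunction, combine the policies of the conjuncts. A step allowed for the conjunction is allowed for each conjunct.

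For $\exists x\,\Psi$, choose a witness $f$ and a policy for Ψ under $\chi[x\mapsto f]$. At $h'$, prescribe $f(h')$ for $x$ and use that policy for the other variables. Both claims follow from those for Ψ.

Now let $\Phi=\forall x\,\Psi$, and put $V=\{h':h',\chi\Vdash\Phi\}$. Consider the following game between Eve and Adam, starting at $h\in V$. At a history $h'\notin V$, Eve loses immediately. At $h'\in V$:

1. Adam chooses an action α.
2. Eve chooses a rule $F$ for Ψ.
3. Adam chooses a step from $h'$ allowed by $F$ when $x$ gets α and the other free variables follow χ. If there is none, he loses.

Eve wins an infinite play if its path satisfies the LTL formulas of all goals of Ψ.

The positions have the forms $h'$, $(h',\alpha)$ and $(h',\alpha,F)$. Each determines the state reached on the labels of $h'$ by a deterministic parity automaton for Eve's objective. So this is a parity game on these positions, and one player has a positional winning strategy.

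Suppose it is Adam. Call an extension $h'$ of $h$ *inner* if all histories between $h$ and $h'$, inclusive, lie in $V$. Call it an *exit* if it lies outside $V$ and extends an inner history by one step. Define a strategy $f$ in the CGS as follows.

- At an inner history, $f$ plays the action chosen by Adam's positional strategy.
- At an exit $h'$ and all its extensions, $f$ copies a counterexample to $h',\chi\Vdash\forall x\,\Psi$.
- Elsewhere, $f$ is arbitrary.

These prescriptions concern disjoint sets of histories. They ensure that Ψ fails under $\chi[x\mapsto f]$ at every exit.

Since $h\in V$, we have $h,\chi[x\mapsto f]\Vdash\Psi$. Let Eve play the policy given by the induction hypothesis against Adam's strategy. Every step of the resulting play is allowed by that policy under $\chi[x\mapsto f]$. By (i) for Ψ, the play reaches no exit. By (ii), Eve wins it if it is infinite. So Adam loses, a contradiction.

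Hence Eve has a positional winning strategy $(h',\alpha)\mapsto F^{h',\alpha}$. Define a rule for Φ at $h'$ by applying $F^{h',\alpha}$ when $x$ has action α. This is legitimate because $x$ is above every existential variable. Each sequence of allowed steps from $h$ comes from a play consistent with Eve's strategy. This proves (i) and (ii). ∎

### 5.3 A finite game

Let σ be proper, with

$$\hat\sigma=Q_1x_1\cdots Q_nx_n\bigwedge_{g\in G}\flat_g\psi_g.$$

A *splitting* $S$ of σ consists of a nonempty set $I\subseteq G$ and equivalence relations ${\sim_1}\supseteq\dots\supseteq{\sim_n}$ on $I$. Goals related by $\sim_j$ share their first $j$ variables. Formally, $S$ determines the closed tree formula

$$\Phi_S=\bigwedge_{C_1\in I/\sim_1}Q_1x_{1,C_1}\ \bigwedge_{C_2\in C_1/\sim_2}Q_2x_{2,C_2}\ \cdots\bigwedge_{C_n\in C_{n-1}/\sim_n}Q_nx_{n,C_n}\ \bigwedge_{g\in C_n}\flat'_g\psi_g,$$

where $\flat_g'$ is $\flat_g$ with each $x_j$ renamed $x_{j,C_j}$.

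The *trivial* splitting has $I=G$ and a single class at each level. Its formula is $\hat\sigma$ up to renaming. A splitting $S'$ *refines* $S$ if $I'\subseteq I$ and ${\sim'_j}\subseteq{\sim_j}$ for all $j$. In that case

$$h\Vdash\Phi_S\quad\Longrightarrow\quad h\Vdash\Phi_{S'}.\tag{3}$$

Indeed, $\Phi_{S'}$ is obtained by dropping conjuncts, renaming variables, and applying the valid implication $Qx(A\wedge B)\to Qx\,A\wedge Qx\,B$.

A *thread* is a proper block together with a splitting. Its variables and goals are those of its tree formula. Different threads are regarded as having disjoint variables.

A list of threads is *coherent* with an equivalence relation ≡ on Ag if there is a *rank* function ρ, from the agents and the variables of the threads to $\mathbb N$, such that:

**(R1)** $a\equiv b$ iff $\rho(a)=\rho(b)$, and $\rho(a)=\rho(x)$ whenever some goal binds $a$ to $x$;

**(R2)** distinct existential variables have distinct ranks;

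**(R3)** each existential variable has greater rank than all variables above it.

Every thread binds some agent to one of its existential variables. By (R1) and (R2), a coherent list therefore has at most $|\mathrm{Ag}|$ threads.

The *satisfiability game* is played by Builder and Spoiler, starting with the empty list. Round $i=0,1,\dots$ has two moves.

1. Builder chooses a set $L_i$ of propositions, subject to $L_0\models\varphi^\circ$. (She loses if this is impossible.) For each proper σ with $q_\sigma\in L_i$, a new thread with the trivial splitting is appended.
2. Spoiler deletes some threads, refines the others (possibly leaving them unchanged), and chooses an equivalence $\equiv_i$ with which the resulting list is coherent.

Spoiler can always move, since he may delete all threads. Builder wins if the following holds for every round $d$, every σ with $q_\sigma\in L_d$, and every goal $g$ of σ: we have $L_dL_{d+1}\dots\models\psi_g$ whenever

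**(W1)** σ is proper, and $g$ remains forever in the thread created for σ in round $d$; or

**(W2)** σ is universal, and agents given the same variable by $\flat_g$ are $\equiv_i$-equivalent for all $i\ge d$.

**Lemma 11.** *If a faithful CGS exists, Builder has a winning strategy.*

*Proof.* Builder constructs a path $s_0s_1\dots$ in that CGS and plays $L_i=\mathsf{ap}(s_i)$. She maintains the following invariant in round $i$: the formula of each current thread created in round $d$ holds at the history $s_d\dots s_i$, with base state $s_d$.

New threads satisfy the invariant by faithfulness, and Spoiler's move preserves it by (3). After his move, Builder applies Lemma 10 at the current history to every thread that is new or has changed. Unchanged threads keep their previous policies.

Let ρ witness coherence. Define actions $\alpha_r$ by recursion on $r\in\mathbb N$. If $r$ is the rank of an existential variable $y$, then $y$ is unique by (R2). Obtain $\alpha_r$ by applying the current rule of its thread to the actions $\alpha_{\rho(x)}$, for $x$ above $y$. These are already defined by (R3). For all other $r$, choose $\alpha_r$ arbitrarily.

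Put $\delta_i(a)=\alpha_{\rho(a)}$ and $s_{i+1}=\mathsf{tr}(s_i,\delta_i)$. By (R1), the assignment $x\mapsto\alpha_{\rho(x)}$ makes every goal of every thread yield $\delta_i$. So the step is allowed by every current policy, and Lemma 10(i) preserves the invariant.

A thread changes only finitely often. If it is never deleted, the path eventually follows one fixed policy for it. Lemma 10(ii) then gives the required formula in case (W1).

In case (W2), every $\delta_i$ with $i\ge d$ gives equal actions to agents sharing a variable in $\flat_g$. Hence $s_ds_{d+1}\dots$ is the play of $\flat_g$ under some assignment of strategies. Since $s_d$ satisfies the universal sentence $\hat\sigma$, this path satisfies $\psi_g$. ∎

**Lemma 12.** *If Builder has a winning strategy, a faithful CGS exists.*

*Proof.* Let $\mathrm{Ac}=\mathbb N$. The states are the finite sequences of decisions, the initial state is the empty sequence, and $\mathsf{tr}(w,\delta)=w\delta$. Number the blocks. Fix an injective coding $\langle\cdot\rangle$ of finite sequences of natural numbers in which each code exceeds all its entries.

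*Runs.* Let $w=\delta_0\dots\delta_{k-1}$ and $d\le k$. Let $g$ be a goal of a proper block σ with variables $x_1,\dots,x_n$, in prefix order. A *run* of $(d,\sigma,g)$ on $w$ is an array of actions $\alpha_j^i$, with rows $1\le j\le n$ and columns $d\le i<k$, such that

$$\alpha_j^i=\big\langle d,\sigma,j,(\alpha_{j'}^{i'})_{j'<j,\ d\le i'\le i}\big\rangle\quad\text{if }x_j\text{ is existential},\tag{4}$$

$$\alpha_j^i=\delta_i(a)\quad\text{if }\flat_g\text{ binds }a\text{ to }x_j.\tag{5}$$

Let $x_\ell$ be the last existential variable occurring in $\flat_g$. A run is *normal* if row $j$ is zero for every universal $x_j$ with $j>\ell$ that does not occur in $\flat_g$.

If a run exists, there is exactly one normal run. Indeed, (5) determines row ℓ, which determines all earlier rows by (4). Each later row is then prescribed by exactly one of (4), (5) and normality. Normal runs restrict to normal runs on prefixes of $w$ of length at least $d$.

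Define $S(w,d,\sigma)$ as follows. Its goals are those $g$ for which $(d,\sigma,g)$ has a run on $w$. Two goals are $\sim_j$-equivalent if their normal runs agree in rows $1,\dots,j$. When $k=d$, this is the trivial splitting. Extending $w$ either refines it or leaves it without goals.

*Labels.* To each state $w$ of length $k$ we associate a partial play of $k$ rounds consistent with Builder's strategy. We let $\mathsf{ap}(w)$ be her next move. To obtain the play for $w\delta$, append that move and the following reply. Spoiler gives the thread created for σ in round $d$ the splitting $S(w\delta,d,\sigma)$, deleting it if it has no goals. He takes $\equiv_k$ to be the kernel of δ.

We check that this reply is legal. Put $\rho(a)=\delta(a)$. For a variable $x_{j,C}$ of a thread, let its rank be the entry $\alpha_j^k$ in the normal run on $w\delta$ of any goal in $C$. Then (5) gives (R1), and (4) gives (R3).

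Suppose two existential variables have equal rank. By (4), they have the same $d$, σ and $j$, and the corresponding runs agree in all rows before $j$. By (4) again, the runs agree in row $j$. So the two variables are the same, which proves (R2).

Thus every infinite path from the root corresponds to a play won by Builder.

*Faithfulness.* The initial label satisfies $\varphi^\circ$. Let $w$ have length $d$, with $q_\sigma\in\mathsf{ap}(w)$.

If σ is universal, every play of its goal from $w$ falls under (W2). Hence $w$ satisfies $\hat\sigma$.

If σ is proper, choose the strategy for each existential $x_j$ by formula (4). At a history from $w$ ending in a state of length $i$, take $\alpha_{j'}^{i'}$ to be the action of $x_{j'}$ at the prefix ending in the state of length $i'$. This choice depends only on the strategies of earlier variables, as required.

Whatever the universal strategies are, the actions of all variables along the play of a goal $g$ form a run on every prefix of that play. So $g$ remains forever in its thread in the corresponding play of the satisfiability game. By (W1), its play satisfies $\psi_g$. This holds for every goal $g$, so $w$ satisfies $\hat\sigma$. ∎

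### 5.4 Proof of Theorem 2

By Lemmas 11 and 12, φ is satisfiable iff Builder wins. It remains to solve the game.

A block with $r$ goals and $n$ variables has at most $2^r r^{rn}$ splittings. The length of a list never exceeds $|\mathrm{Ag}|$ plus the number of blocks. Hence there are only exponentially many positions and moves. Only the relative order of ranks matters, so coherence can be checked by exhaustive search in exponential time.

The plays lost by Builder are recognized by a nondeterministic Büchi automaton of exponential size. It guesses the round $d$, the block σ and the goal $g$, and from that round runs an automaton for $\neg\psi_g$. Meanwhile it checks (W2), or checks (W1) by tracking the position of the thread in the list.

Determinize this automaton and take its product with the game graph. The result is a parity game with doubly exponentially many vertices and exponentially many priorities. It can be solved in doubly exponential time. ∎

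## 6. Optimality and consequences

*Proof of Proposition 3.*

(a) The one-goal case is the theorem of [7]. With one agent $a$, each goal has one variable. A block is then a monadic first-order sentence without equality, with the goal formulas as its predicates. Such a sentence is effectively equivalent to a Boolean combination of sentences $\exists x\,(a,x)\xi$, where ξ is a Boolean combination of goal formulas. Applying this from the innermost blocks outwards gives an equivalent SL[1G] sentence.

(b) At depth at most one, every formula under $\mathbf X$ is equivalent to a propositional formula, and only the first actions of strategies matter. Translate the sentence into first-order logic over actions. For each proposition, use a nullary predicate for its value at $s_0$ and an $|\mathrm{Ag}|$-ary predicate for its value after a decision.

Every countable structure for this vocabulary arises from a CGS. By the Löwenheim–Skolem theorem, the sentence is satisfiable iff its translation is. First-order satisfiability is in $\Pi^0_1$.

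(c) Introduce $q_\sigma$ and $\hat\sigma$ as in §5.1, now for arbitrary Boolean blocks. The sentence φ is satisfiable iff there is a CGS whose initial label satisfies $\varphi^\circ$ and in which $q_\sigma\leftrightarrow\hat\sigma$ holds at every state, for every σ.

Each $\hat\sigma$ has at most $mg$ nonvacuous quantifiers. Its matrix is arithmetical in the codes of the CGS and the strategies, uniformly in σ, since LTL formulas can be evaluated by deterministic parity automata. The condition on the CGS is therefore a Boolean combination of $\Sigma^1_{mg}$ conditions under number quantifiers, and so is $\Delta^1_{mg+1}$. Quantifying existentially over the CGS gives a $\Sigma^1_{mg+1}$ condition. ∎

*Proof of Corollary 4.* Part (a) follows from Theorem 1 and Proposition 3, because $\mathrm{Th}_2(\mathbb N)$ lies in no level of the analytical hierarchy.

For (b), negating a $\mathsf{DG}^+$ sentence and passing to negation normal form gives a $\mathsf{CG}^+$ sentence with the same agents, propositions, depth and numbers of goals. The first is satisfiable iff the second is not valid. Since negation reduces $\mathrm{Th}_2(\mathbb N)$ to its complement and back, Theorem 1 gives the claim about validity.

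Finally, a disjunctive block is equivalent to the negation of a conjunctive block with the dual prefix and negated goal formulas. This gives the claim about satisfiability when blocks may be negated. ∎
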